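\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ecs}{E^{cs}}
\newcommand{\Eu}{E^u}
\newcommand{\tM}{\tilde M}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{\bf Notation}
\newtheorem*{assumption}{\bf Assumption}
\numberwithin{equation}{section}

\title[Weak partial hyperbolicity in 3-nilmanifolds]{The obstruction to dynamical coherence for weak partial hyperbolicity in 3-dimensional nilmanifolds}
\author{Claude}
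\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hammerlindl and Potrie proved that every strongly partially hyperbolic diffeomorphism of a non-toral 3-dimensional nilmanifold is dynamically coherent. We treat diffeomorphisms which have only an unstable bundle, with no hypothesis on recurrence, on volume, or on contraction in the complementary plane field. The only obstruction to coherence is a periodic repelling region all of whose loops are contractible in the manifold. In its absence there is a unique invariant center-stable foliation, and it is leaf conjugate to the algebraic one. An example shows that the obstruction occurs.
\end{abstract}

\maketitle

\section{Introduction}

In dimension three, partial hyperbolicity comes in a weak and a strong form. A $C^1$ diffeomorphism $f$ of a closed 3-manifold $M$ is \emph{weakly partially hyperbolic} if there is a continuous invariant splitting
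\[
TM=\Ecs\oplus\Eu,\qquad \dim\Eu=1,
\]
and a metric for which
\[
\|Dfv^{cs}\|<\|Dfv^u\|\quad\text{and}\quad 1<\|Dfv^u\|
\]
whenever $v^{cs}\in\Ecs$ and $v^u\in\Eu$ are unit vectors at the same point. It is \emph{strongly} partially hyperbolic if, in addition, $\Ecs$ has a dominated splitting $E^s\oplus E^c$ with $E^s$ uniformly contracted. The weak form is the one forced, for $f$ or for $f^{-1}$, by robust transitivity \cite{DPU,BDP}. A weakly partially hyperbolic diffeomorphism is \emph{dynamically coherent} if there is an invariant foliation tangent to $\Ecs$. In the strong case one asks this of both $f$ and $f^{-1}$.

Hammerlindl and Potrie \cite{HP} showed that if $M$ is finitely covered by a non-toral nilmanifold, then every strongly partially hyperbolic diffeomorphism of $M$ is dynamically coherent. On the nilmanifold itself, they showed that it is leaf conjugate to an automorphism. The absolutely partially hyperbolic case was known from \cite{H,Pw}. The classification has since been extended to solvable fundamental groups \cite{HP2} and, for chain transitive systems, to the remaining 3-manifolds \cite{FP}. All of this work starts from the branching foliations of Burago and Ivanov \cite{BI}, whose construction uses $E^s$.

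For the weak form, the closest result is due to Potrie \cite[Theorem A]{Pot}. He proved coherence on $\TT^3$, in the homotopy class of an Anosov map, under the assumption that some foliation is transverse to $\Eu$. Here we make no such assumption, and we identify what can prevent coherence.

A \emph{trivial repelling region} for $f$ is a non-empty connected open set $U\subset M$ such that $\overline U\subset f^k(U)$ for some $k\ge1$ and every loop in $U$ is contractible in $M$. A small ball around a periodic source is an example.

\begin{thm}\label{main}
Let $M$ be finitely covered by a non-toral 3-dimensional nilmanifold and let $f:M\to M$ be weakly partially hyperbolic. Then at least one of the following holds:
\begin{itemize}
\item $f$ is dynamically coherent, or
\item $f$ has a trivial repelling region.
\end{itemize}
\end{thm}

Thus attractors of any kind, and repellers which carry some of the fundamental group, do not obstruct coherence. This is in contrast with $\TT^3$, where a repelling torus can do so \cite{HHU}.

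We also characterize and classify the coherent systems. A \emph{closed transversal} is a $C^1$ closed curve transverse to $\Ecs$. The \emph{algebraic part} $\Phi_f$ of a diffeomorphism of a nilmanifold is an automorphism homotopic to it.

\begin{thm}\label{equiv}
For $M$ and $f$ as in Theorem \ref{main}, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is dynamically coherent;
\item[(ii)] on some finite cover, $\Eu$ is transverse to a two-dimensional foliation;
\item[(iii)] no closed transversal is contractible.
\end{enumerate}
When they hold, the invariant foliation tangent to $\Ecs$ is unique. If moreover $M$ is a nilmanifold, then $\Phi_f$ is partially hyperbolic and there is a homeomorphism $h$, homotopic to the identity, which sends each center-stable leaf $L$ of $f$ to one of $\Phi_f$ and satisfies $hf(L)=\Phi_fh(L)$.
\end{thm}

For a strongly partially hyperbolic $f$, condition (ii) holds for $f$ and $f^{-1}$ by \cite{BI}. So Theorem \ref{equiv} contains the coherence theorem of \cite{HP} quoted above. The same proofs apply in the setting of Potrie's theorem.

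\begin{thm}\label{torus}
A weakly partially hyperbolic diffeomorphism of $\TT^3$ which is homotopic to an Anosov automorphism is dynamically coherent or has a trivial repelling region.
\end{thm}

One would like to delete the second alternative from these statements. This cannot be done, even in the homotopy class of a partially hyperbolic automorphism.

\begin{prop}\label{example}
Let $\Phi$ be an automorphism of a 3-dimensional nilmanifold, possibly $\TT^3$, with three distinct positive eigenvalues. There is a smooth weakly partially hyperbolic diffeomorphism which equals $\Phi$ outside a ball and has a contractible closed transversal. It is not dynamically coherent.
\end{prop}

The alternatives in Theorem \ref{main} are not exclusive: the map $f_2$ in Appendix \ref{appEx} satisfies both. We do not know whether the repelling region can always be taken to be a ball.

In place of branching foliations, we use foliations which approximate $\Ecs$ away from finitely many points. The singular points can be moved along backward pseudo-orbits (Section \ref{secPunct}). If there is no trivial repelling region, then on a large finite cover they can be moved far from any given disk and removed by a surgery which leaves the disk intact. Novikov's theorem then gives (iii) (Section \ref{secContr}). Coherence is deduced from (iii) in Section \ref{secCoh}, and Section \ref{secCons} lists some consequences.

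\begin{notation}
From now on $M$ is closed and connected, $f$ is weakly partially hyperbolic, and $\tf$ is a lift of $f$ to the universal cover $\tM$. Foliations are $C^0$, with $C^1$ leaves tangent to a continuous distribution, unless they are said to be smooth. A nilmanifold is written $\Gamma\backslash G$, with a left-invariant metric on $G$.
\end{notation}

\section{Transversals}\label{secTrans}

\begin{assumption}
Until the end of Section \ref{secOr}, $\Eu$ is oriented and $Df$ preserves the orientation.
\end{assumption}

A piecewise $C^1$ path is \emph{positive} if its velocity always points strictly to the positive side of $\Ecs$. Corners can be rounded, so a closed positive path gives a closed transversal. On $M$ or any of its covers, write $x\prec y$ if there is a positive path from $x$ to $y$. This relation is open, transitive and preserved by $f$. By compactness there is $\eta>0$ with the following property.
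\begin{equation}\label{eta}
\parbox{0.84\textwidth}{If a positive unstable arc of length at least $1$ goes from $x$ to $y$, then $x'\prec y'$ whenever $d(x,x')<\eta$ and $d(y,y')<\eta$.}
\end{equation}

\begin{lemma}\label{boundary}
Let $O$ be an open set such that $x\in O$ and $x\prec y$ imply $y\in O$. Then $\partial O$ is a $C^1$ surface tangent to $\Ecs$, and $O$ is locally its positive side.
\end{lemma}

\begin{proof}
Let $x\in\partial O$. As the relation is open, $x\prec y$ implies $y\in O$, and $y\prec x$ implies $y\notin\overline O$. Take a chart in which $\Ecs(x)$ is horizontal. For each $a>0$, every upward segment close enough to $x$ which makes an angle greater than $a$ with the horizontal is positive. Hence, near $x$, the set $O$ is the region above a graph, and the Lipschitz constant of this graph on a ball about $x$ tends to zero with the radius. So $\partial O$ has tangent plane $\Ecs(x)$ at each of its points $x$, and this plane varies continuously.
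\end{proof}

Following Novikov \cite{No}, call $x,y\in M$ equivalent if $x\prec y\prec x$. The classes are open and connected. Let $\Lambda$ be the closure of the union of the minimal sets of the unstable foliation. A \emph{$u$-class} is a class which meets $\Lambda$.

\begin{lemma}\label{classes}
Each $u$-class $N$ is periodic under $f$, and $N\cap\Lambda$ is a compact union of unstable leaves. For each $x\in M$ there are $u$-classes $N_\pm$ with $N_-\prec x\prec N_+$.
\end{lemma}

\begin{proof}
By \eqref{eta}, every point $y$ within $\eta/2$ of a minimal set satisfies $y\prec y$. So the $u$-classes are disjoint open sets covering $\Lambda$. This set is compact, $f$-invariant and a union of unstable leaves, which gives the first statement. Each half of the unstable leaf of $x$ accumulates on a minimal set, which gives the second.
\end{proof}

Next is the comparison of length and volume due to Brin, Burago and Ivanov \cite{BI,BBI}.

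\begin{lemma}\label{volume}
Let $M$ be a nilmanifold, $g$ a lift to $\tM$ of a positive iterate of $f$, and $J\subset\tM$ an unstable arc. If $\diam g^n(J)$ grows subexponentially, then some $g^n(J)$ contains a point $x$ with $x\prec x$ in $\tM$.
\end{lemma}

\begin{proof}
The length of $g^n(J)$ grows exponentially and $\tM$ has polynomial volume growth. For large $n$, two points at distance at least $1$ along $g^n(J)$ are therefore $\eta$-close in $\tM$. Apply \eqref{eta}.
\end{proof}

Finally, we need two classical facts. For the first see \cite{No} and \cite[Chapter 9]{CC}, which covers $C^0$ foliations. For the second see \cite{No} and \cite[Lemma 2.2]{BI}.

\begin{thm}[Novikov]\label{novikov}
A transversely oriented two-dimensional foliation of a closed oriented 3-manifold which is transverse to a contractible closed curve has a Reeb component. A one-dimensional foliation transverse to a Reeb component has a closed leaf in that component.
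\end{thm}

The unstable foliation has no closed leaves, so it is never transverse to a Reeb component.

\section{Punctured foliations}\label{secPunct}

Let $e^u$ be the positive unit vector of $\Eu$. The \emph{slope} of a covector $\xi$ is $\|\xi|_{\Ecs}\|/\xi(e^u)$ if $\xi(e^u)>0$, and is infinite otherwise. By domination, there is $\tau<1$ such that pulling back by $f$ multiplies slopes by at most $\tau$.

A \emph{punctured foliation} is a smooth foliation of the complement of a finite set, defined by a 1-form of bounded slope. The points of the finite set are its \emph{punctures}. The next result is proved in Appendix \ref{appPunct}.

\begin{prop}\label{punctured}
Punctured foliations exist. Moreover, there are $\eps_1,d>0$ such that the following holds on every finite cover of $M$. If a punctured foliation of slope at most $\eps_1$ has two punctures at distance less than $d$, then there is a punctured foliation with fewer punctures.
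\end{prop}

Given $\delta>0$, put $A_0(x)=\{x\}$ and let $A_{n+1}(x)$ be the open $\delta$-neighborhood of $f^{-1}(A_n(x))$. So $A_n(x)$ is the set of endpoints of backward $\delta$-pseudo-orbits of length $n$ starting at $x$. It is connected. We use the same notation for lifts of $f$.

\begin{lemma}\label{steer}
For each $\eps\in(0,\eps_1]$ there is $\delta>0$ with the following property. On every finite cover to which $f$ lifts there are points $p_1,\dots,p_m$, with $m\ge0$, such that for any $n$ and any $q_i\in A_n(p_i)$, some punctured foliation of slope at most $\eps$ has punctures $q_1,\dots,q_m$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that the following holds on any such cover. If the points $x_i$ are $d$-separated and $y_i\in A_1(x_i)$, then there is a smooth diffeomorphism $g$ with $g(y_i)=x_i$ which pulls back covectors of slope at most $\eps$ to covectors of slope at most $\eps$. Such a $g$ is obtained by composing a smooth approximation of $f$ with $C^1$-small diffeomorphisms supported in disjoint balls of a fixed radius. The choice of $\delta$ involves only $f$, $d$ and $\eps$.

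On the given cover, take a punctured foliation with the least possible number $m$ of punctures. After pulling back by a smooth approximation of a large iterate, its slope is at most $\eps$. Let the $p_i$ be its punctures. By minimality and Proposition \ref{punctured}, the punctures of \emph{any} foliation of slope at most $\eps$ with $m$ punctures are $d$-separated. We can therefore follow the given pseudo-orbits one step at a time, pulling back by a map $g$ as above at each step.
\end{proof}

Say that $f$ \emph{spreads} if $\diam A_n(\tilde x)\to\infty$ for every $\delta>0$ and every $\tilde x\in\tM$. This does not depend on the metric on $M$ or on the lift, and it passes to finite covers. The next lemma does not use orientations.

\begin{lemma}\label{spread}
If $\pi_1(M)$ is torsion free and $f$ has no trivial repelling region, then $f$ spreads.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and $x\in M$. Say that $z$ is reachable from $y$ if $z\in A_n(y)$ for some $n\ge1$. This relation is transitive, and a fixed finite $\delta/2$-dense set can be reached from every point. Hence that set contains a point $y$, reachable from $x$, such that $y$ is reachable from every point reachable from $y$. In particular $y\in A_k(y)$ for some $k\ge1$.

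Fix a lift $\tilde y$ and let $L_n$ be the finite set of deck transformations $\beta$ with $\beta\tilde y\in A_n(\tilde y)$. Concatenation of pseudo-orbits gives
\[
L_{n+m}\supset \tf_*^{-m}(L_n)\,L_m.
\]
In a torsion free group, $|XY|>|X|$ whenever $X$ is finite and non-empty and $|Y|\ge2$. So if $|L_m|\ge2$ for some $m$, then $|L_{jm}|>j$ for all $j\ge1$. For $n\ge jm$, the set $A_n(\tilde y)$ then contains more than $j$ points of one orbit of the deck group. Its diameter therefore tends to infinity. As $y$ is reachable from $x$, the same is true of $A_n(\tilde x)$ for each lift $\tilde x$ of $x$.

Suppose instead that $|L_m|\le1$ for all $m$. Then each $A_n(\tilde y)$ projects injectively to $M$. Indeed, if it contained two lifts of a point $z$, following a pseudo-orbit from $z$ to $y$ would give two elements in some $L_m$. Thus all loops in $A_n(y)$ are contractible in $M$. The connected open sets $A_{jk}(y)$, $j\ge1$, increase with $j$, and their union $U$ contains the $\delta$-neighborhood of $f^{-k}(U)$. So $U$ is a trivial repelling region, contrary to the hypothesis.
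\end{proof}

\section{Contractible transversals}\label{secContr}

In this section $M=\Gamma\backslash G$ is a nilmanifold, possibly $\TT^3$.

\begin{thm}\label{essential}
If $f$ spreads, then no closed transversal is contractible.
\end{thm}

We first explain how to remove punctures. Call a path \emph{$\eps$-positive} if every covector of slope at most $\eps$ is positive on its velocity. This is an open and convex condition.

\begin{lemma}\label{surgery}
Let $\cF$ be a punctured foliation of slope at most $\eps$ and let $\Delta\subset M$ be compact. Suppose that each puncture lies on an $\eps$-positive path which starts on one closed $\eps$-positive curve and ends on another, and that all these paths and curves are disjoint from $\Delta$. Then no closed $\eps$-positive curve is contractible in $\Delta$.
\end{lemma}

\begin{proof}
For a puncture $q$, let $a_q$ be the path and let $\sigma_q^-,\sigma_q^+$ be the closed curves. After a perturbation, all of these are smooth and embedded, they are disjoint except at the endpoints of the paths, and the only puncture on $\sigma_q^-\cup a_q\cup\sigma_q^+$ is the interior point $q$ of $a_q$. All the tubes below are taken thin enough to miss $\Delta$.

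Remove tubes, foliated by disks, around $\sigma_q^-$ and $\sigma_q^+$. Join the two boundary tori by a copy of $(\text{annulus})\times S^1$, foliated by annuli, respecting orientations and transverse orientations. Through this piece, $a_q$ closes up to an embedded transverse circle $\sigma_q$. We choose the closing arc so that it projects to a segment in the annulus.

Now remove a thin tube $D\times S^1$ around $\sigma_q$. On its boundary, the foliation is transverse to the circles $\{w\}\times S^1$, so it is the suspension of a diffeomorphism of $S^1$. Near a point of $\sigma_q$ other than $q$ the tube is foliated by disks, so this diffeomorphism is the identity on an interval. The group of compactly supported smooth diffeomorphisms of $\RR$ is perfect \cite{Th1}. Our diffeomorphism is therefore a product of $r\ge1$ commutators of circle diffeomorphisms with a common fixed point. These define a foliated circle bundle over a surface of genus $r$ with one boundary component. Glue this bundle in place of the tube.

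Doing this for every $q$ gives a closed oriented manifold $M'\supset\Delta$ with a transversely oriented foliation $\cF'$. Let $Y\subset M'$ be the union of the inserted pieces. Every leaf which meets $Y$ meets a transverse circle, namely a fiber of one of these pieces. Also, each component of $Y$ contains a subsurface of a leaf with positive genus.

The boundary of a Reeb component meets no transverse circle, and its interior leaves are planes. A Reeb component of $\cF'$ would thus be disjoint from $Y$. It would then be a Reeb component of $\cF$, transverse to $\Eu$, which is impossible. By Theorem \ref{novikov}, no closed curve transverse to $\cF'$ is contractible in $M'$.
\end{proof}

We now look for the closed curves. Call $b\in M$ \emph{free} if there is a contractible positive loop at $b$, or if there are two positive loops at $b$ whose classes in $\pi_1(M,b)$ are non-trivial and have no common non-trivial power.

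\begin{lemma}\label{free}
Every $u$-class contains a free point.
\end{lemma}

\begin{proof}
Let $N$ be a $u$-class and suppose that $b\in N$ is not free. Fix a lift $\tilde b$. The elements $\beta\in\Gamma$ with $\tilde b\prec\beta\tilde b$ all lie on one one-parameter subgroup of $G$, and hence in an infinite cyclic subgroup $C$ of $\Gamma$.

If $\tilde x$ projects into $N$, there are $\beta,\beta'\in\Gamma$ with $\beta\tilde b\prec\tilde x\prec\beta'\tilde b$, and then $\beta C=\beta'C$. So this coset depends only on $\tilde x$, and it is locally constant. At $\tilde x=\beta\tilde b$ it equals $\beta C$. Consequently, if $\tilde N$ is the component of the preimage of $N$ containing $\tilde b$, its stabilizer $C'$ is contained in $C$.

By Lemma \ref{classes}, some lift $g$ of a positive iterate of $f$ preserves $\tilde N$. It normalizes the cyclic group $C'$, so $g^2$ commutes with $C'$. Let $\tilde\Lambda$ be the part of $\tilde N$ lying over $\Lambda$. This set is $g$-invariant and compact modulo $C'$, so $g^2$ moves its points a bounded distance. For an unstable arc $J\subset\tilde\Lambda$ we get $\diam g^{2n}(J)=O(n)$. By Lemma \ref{volume}, some point of $N$ lies on a contractible positive loop.
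\end{proof}

\begin{proof}[Proof of Theorem \ref{essential}]
Suppose that $\tM$ contains a closed transversal $\gamma$, and let $\tilde\Delta\subset\tM$ be a compact set in which $\gamma$ is contractible.

By Lemmas \ref{classes} and \ref{free} and compactness, there are finitely many free points $b_1,\dots,b_s$ and numbers $\ell>0$ and $\eps\in(0,\eps_1]$ such that every point of $M$ lies on an $\eps$-positive path of length less than $\ell$ from some $b_i$ to some $b_j$. At each $b_i$ fix one or two loops as in the definition of a free point. Decrease $\eps$ so that these loops and $\gamma$ are $\eps$-positive, and let $\delta$ be given by Lemma \ref{steer}.

The group $\Gamma$ has generators $u,v,w$ with $w$ central and $[u,v]$ a power of $w$. For an odd prime $p$, the $p$-th powers form the characteristic subgroup $\Gamma_p=\{u^{pi}v^{pj}w^{pk}\}$. So $f$ lifts to $M_p=\Gamma_p\backslash G$, and the injectivity radius of $M_p$ tends to infinity with $p$. If two non-trivial elements of $\Gamma$ have no common non-trivial power, their logarithms are linearly independent, and remain so modulo all large $p$. They then generate distinct subgroups of order $p$ in $\Gamma/\Gamma_p$.

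Let $\Delta$ be the image of $\tilde\Delta$ in $M_p$. Take a lift of $b_i$ to $M_p$ and one of the chosen loops at $b_i$. Lifting the loop repeatedly until it closes gives a closed curve through that point. Call the lift of $b_i$ \emph{bad} if each of its one or two closed curves meets $\Delta$.

The number of bad points is bounded independently of the large prime $p$. Indeed, boundedly many lifts of a given loop to $\tM$ meet $\tilde\Delta$, so boundedly many of the closed curves meet $\Delta$. For a contractible loop, each closed curve comes from a single lift of $b_i$. For a non-contractible loop, the lifts of $b_i$ which give the same closed curve form a coset of the corresponding subgroup of order $p$, and cosets of two distinct such subgroups share at most one element.

Let $B\subset M_p$ be the $\ell$-neighborhood of the union of $\Delta$ and the bad points. It is covered by $K$ open balls of radius $K$, with $K$ independent of $p$. Fix $p$ so large that non-trivial elements of $\Gamma_p$ move every point of $\tM$ by more than $2K^2$. A connected union of lifts of these balls then has at most $K$ members. Hence each component of the preimage of $B$ in $\tM$ has diameter at most $2K^2$.

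Let $p_1,\dots,p_m\in M_p$ be given by Lemma \ref{steer}. Since $f$ spreads, for large $n$ each $A_n(p_i)$ contains a point $q_i\notin B$. There is a punctured foliation of $M_p$, of slope at most $\eps$, with punctures $q_i$. Each $q_i$ lies on an $\eps$-positive path of length less than $\ell$ between lifts of two of the free points. This path misses $\Delta$, and its endpoints are not bad. So Lemma \ref{surgery} applies on $M_p$. But the image of $\gamma$ is contractible in $\Delta$, a contradiction.
\end{proof}

\section{Dynamical coherence and leaf conjugacy}\label{secCoh}

\subsection{The orientable case}\label{secOr}

Let $M=\Gamma\backslash G$ be a nilmanifold and let $A$ be the action of $f$ on $H^1(M;\RR)$. We identify this space with the space of Lie group homomorphisms $\pi:G\to\RR$. If $M=\TT^3$, assume that $A$ is hyperbolic. Throughout this subsection, \emph{no closed transversal is contractible}. Let $Z$ be the kernel of $\Gamma\to H_1(M;\RR)$. It is trivial for the torus, and is the infinite cyclic center of $\Gamma$ otherwise.

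\begin{lemma}\label{hyperbolic}
The map $A$ is hyperbolic. For every unstable arc $J\subset\tM$, the images of $\tf^n(J)$, $n\ge0$, in $Z\backslash\tM$ have unbounded diameters.
\end{lemma}

\begin{proof}
The lift $\tf$ is at bounded distance from an automorphism $\Phi$ of $G$. If $M$ is non-toral and $A$ is not hyperbolic, all eigenvalues of $D\Phi$ have modulus one. For each $a>1$, the map $\Phi$ is then $a$-Lipschitz for some left-invariant metric, so $\diam\tf^n(J)=O(a^n)$. This contradicts Lemma \ref{volume}.

Suppose that the second statement fails for $J$, and let $\zeta$ generate $Z$. For $x,y\in J$ there are integers $k_n$ such that $d(\tf^ny,\zeta^{k_n}\tf^nx)$ is bounded, uniformly in $x$, $y$ and $n$. Take $k_n=0$ if $Z$ is trivial. Since $\tf$ is Lipschitz and $\tf\zeta=\zeta^{\pm1}\tf$, we get $|k_{n+1}|\le|k_n|+O(1)$. So $\diam\tf^n(J)=O(n)$, again contradicting Lemma \ref{volume}.
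\end{proof}

As $A$ is hyperbolic and acts in dimension two or three, no positive power of $A$ has a non-zero proper invariant rational subspace.

\begin{lemma}\label{transitive}
For all $x,y\in M$ we have $x\prec y$.
\end{lemma}

\begin{proof}
Suppose that $O=\{y:x\prec y\}$ is not all of $M$. By Lemma \ref{boundary}, a smooth positive vector field is transverse to $\partial O$ and points into $O$. Hence $\chi(\partial O)=2\chi(\overline O)=0$. No component of $\partial O$ is a sphere, since a sphere would bound a ball, in which the vector field would have to vanish. So all the components are tori.

By Lemma \ref{classes} there are $u$-classes $N_+\subset O$ and $N_-\subset M\setminus\overline O$. The image of $H_1(N_\pm;\RR)$ in $H_1(M;\RR)$ is a rational subspace, invariant under an iterate of $f$. If it were zero, $N_\pm\cap\Lambda$ would lift to a compact subset of $Z\backslash\tM$, and an unstable arc in it would contradict Lemma \ref{hyperbolic}. So both images are all of $H_1(M;\RR)$.

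Each component $T$ of $\partial O$ separates $M$, because intersection with $T$ vanishes on $H_1(N_+;\RR)$. Thus some such $T$ separates $N_+$ from $N_-$. The homology of each side of $T$ maps onto $H_1(M;\RR)$, and by the Mayer--Vietoris sequence so does $H_1(T;\RR)$. This is impossible. For $\TT^3$ the dimension is too small, and in the Heisenberg group commuting elements have linearly dependent images in the abelianization.
\end{proof}

The next proof adapts the half-space argument of \cite{BBI}, and the commutator computation of \cite[Appendix A]{HP}, to a setting with no foliation.

\begin{prop}\label{function}
There are a non-zero $\pi$ with $A\pi=\lambda\pi$, $\lambda>1$, and a continuous function $H:\tM\to\RR$ which is strictly increasing along positive paths and satisfies
\begin{equation}\label{franks}
H\circ\tf=\lambda H,\qquad H(\beta x)=\pi(\beta)+H(x)\quad(\beta\in\Gamma).
\end{equation}
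\end{prop}

\begin{proof}
Let $\cC$ be the set of those $\pi$ for which $\pi(y)-\pi(x)$ is bounded below over all pairs $x\prec y$ in $\tM$. It is $A$-invariant. Fix $x_0\in\tM$ and let $S=\{\beta\in\Gamma:x_0\prec\beta x_0\}$. This is a semigroup which does not contain the identity. By Lemma \ref{transitive} and compactness, any positive path in $M$ extends to a positive loop at the image of $x_0$ by adding paths of bounded length. Therefore
\[
\cC=\{\pi:\pi\ge0\text{ on }S\},
\]
which is a closed convex cone.

Suppose that $\cC=\{0\}$. The image of $S$ in the lattice $\Gamma/Z$ then lies in no closed half-space, so it is a subgroup of full rank. For the torus this gives $1\in S$. Otherwise take $a,b\in S$ with independent images, and $a',b'\in S$ of the form $a'=a^{-1}\zeta^i$, $b'=b^{-1}\zeta^j$. Write $[a,b]=\zeta^m$, where $m\ne0$. Then
\[
a^nb^na'^nb'^n=\zeta^{mn^2+(i+j)n},\qquad b^na^nb'^na'^n=\zeta^{-mn^2+(i+j)n}.
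\]
So $S$ contains both positive and negative powers of $\zeta$, and again $1\in S$. Hence $\cC\ne\{0\}$.

The subspace $\cC\cap-\cC$ is rational and invariant. It is proper by Lemma \ref{hyperbolic}, so it is zero. By Brouwer's theorem, $A$ fixes a ray in $\cC$. That is, $A\pi=\lambda\pi$ for some non-zero $\pi\in\cC$ and some $\lambda>0$. Here $\lambda\ne1$ because $A$ is hyperbolic.

As in \cite{Fr}, let $H=\lim\lambda^{-n}\pi\circ\tf^n$, where $n\to+\infty$ if $\lambda>1$ and $n\to-\infty$ if $\lambda<1$. The limit is uniform because $\pi\circ\tf-\lambda\pi$ is bounded. The function $H$ satisfies \eqref{franks}, and $H-\pi$ is bounded. If $x\prec y$, then $\lambda^n(H(y)-H(x))$ is bounded below for $n\in\ZZ$. So $H(x)\le H(y)$.

If $\lambda<1$, backward iteration shows that $H$ is constant on unstable leaves. By monotonicity and \eqref{eta} it is then locally constant, which is absurd. So $\lambda>1$.

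Suppose that $H$ is constant on an unstable arc $J$. For large $n$, remove an arc of length $1$ from each end of $\tf^n(J)$. By \eqref{eta}, $H$ is constant on the $\eta$-neighborhood of what remains. Since $A$ has no proper invariant rational subspace, $\Gamma\cap\ker\pi=Z$. By \eqref{franks}, the image of this neighborhood in $Z\backslash\tM$ projects injectively to $M$. Its volume, and hence its diameter, is bounded independently of $n$. This contradicts Lemma \ref{hyperbolic}. So $H$ is strictly increasing along unstable leaves and, as $\prec$ is open, along all positive paths.
\end{proof}

\begin{prop}\label{coherent}
The level sets of $H$ project to an $f$-invariant foliation tangent to $\Ecs$. No other foliation tangent to $\Ecs$ is invariant under a positive iterate of $f$.
\end{prop}

\begin{proof}
The set $\{H=t\}$ is the boundary of $\{H>t\}$, so it is a $C^1$ surface tangent to $\Ecs$ by Lemma \ref{boundary}. In local coordinates $(w,z)$ with $\partial_z$ positive, the map $(w,z)\mapsto(w,H(w,z))$ is a foliation chart. Invariance follows from \eqref{franks}.

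On $\TT^3$, uniqueness is part of \cite[Theorem A]{Pot}. Let $M$ be non-toral and let $\cF$ be tangent to $\Ecs$ and invariant under $f^k$. It has no Reeb components. By \cite[Proposition 5.1]{HP}, the leaves of its lift lie within a uniform distance of level sets of a non-zero homomorphism $G\to\RR$. So the homomorphisms with uniformly bounded oscillation on these leaves form a non-zero $A^k$-invariant subspace. This subspace contains $\pi$ or the contracting eigenvector $\pi^s$ of $A$.

Define $H^s$ from $\pi^s$ as in the previous proof. By iteration, either $H$ or $H^s$ is constant on the lifted leaves. The function $H^s$ is constant on unstable leaves and is not constant, so it cannot be constant on the leaves of a transverse foliation. Hence the leaves lie in the level sets of $H$.
\end{proof}

\subsection{The general case and finite quotients}

We now drop the assumption on orientations. Let $M$ be as in Theorem \ref{main} or Theorem \ref{torus}. A suitable characteristic subgroup of finite index in $\pi_1(M)$ gives a cover $\hat M$ which is a nilmanifold and on which $\Eu$ is orientable. The map $f$ lifts to a map $\hat f$, and $\hat f^2$ preserves the orientation of $\Eu$.

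\begin{proof}[Proof of the equivalence and uniqueness in Theorem \ref{equiv}]
Clearly (i) implies (ii). If $\cF$ is transverse to $\Eu$, the tangent planes of $f^{-n}(\cF)$ converge uniformly to $\Ecs$. A contractible closed transversal would thus be transverse to some $f^{-n}(\cF)$, and Theorem \ref{novikov} would give a closed unstable leaf. This argument may be run for an iterate of $f$ on an oriented finite cover, so (ii) implies (iii).

Assume (iii), and apply Proposition \ref{coherent} to $\hat f^2$. The map $\hat f$ and each deck transformation of $\hat M\to M$ commute with a positive iterate of $\hat f^2$. By uniqueness they preserve the foliation. It therefore descends to an $f$-invariant foliation of $M$, which is again unique.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{torus}]
Suppose that $f$ has no trivial repelling region. Then neither does $f^2$. Since $M$ is aspherical, $\pi_1(M)$ is torsion free, so $f^2$ and $\hat f^2$ spread by Lemma \ref{spread}. Theorem \ref{essential} gives (iii). The argument just given, which also applies to the torus, shows that $f$ is dynamically coherent.
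\end{proof}

\begin{proof}[Proof of leaf conjugacy]
Let $M=\Gamma\backslash G$ be non-toral and assume (iii). By Lemma \ref{hyperbolic}, $\Phi_f$ is partially hyperbolic. Its center-stable leaves lift to the level sets of the expanding eigenvector $\pi$ of $A$. The function $H$ obtained from $\hat f^2$ equals $\lim\lambda^{-n}\pi\circ\tf^n$, where now $\lambda$ is the eigenvalue of $A$ with $|\lambda|>1$. So it satisfies \eqref{franks} for $\tf$ and for all of $\Gamma$. In particular $\Eu$ is orientable on $M$.

Let $X$ be a smooth positive vector field on $M$, and let $X_t$ be its flow on $\tM$. Take a smooth probability density $\rho$ on $G$, supported so near the identity that the corresponding right translations send orbits of $X$ to positive paths. Define
\[
H_1(x)=\int_G H(xg)\rho(g)\,dg,\qquad H_2(x)=\int_0^1H_1(X_tx)\,dt.
\]
Both functions are smooth, and $H_1$ is strictly increasing along $X$. Hence $XH_2(x)=H_1(X_1x)-H_1(x)>0$. So $dH_2$ descends to a nonsingular closed 1-form on $M$, cohomologous to $d\pi$.

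As $H-H_2$ is bounded, both $H$ and $H_2$ map each orbit of $X$ homeomorphically onto $\RR$. Sliding along orbits gives a $\Gamma$-equivariant homeomorphism $h_1$ with $H_2\circ h_1=H$. Laudenbach and Blank \cite{LB} proved that cohomologous nonsingular closed 1-forms on a closed 3-manifold are isotopic. This gives an equivariant diffeomorphism $h_2$ such that $\pi\circ h_2-H_2$ is constant. After composing with a right translation, the constant is zero.

The map $\tilde h=h_2h_1$ satisfies $\pi\circ\tilde h=H$. Therefore $\pi\circ\tilde h\circ\tf=\lambda H=\pi\circ\Phi_f\circ\tilde h$, and $\tilde h$ descends to the required homeomorphism.
\end{proof}

\section{Dynamical consequences}\label{secCons}

In this section $M$ is a non-toral nilmanifold.

\begin{cor}
Dynamical coherence is $C^1$ open and closed among weakly partially hyperbolic diffeomorphisms of $M$. Thus, in each connected component, either every diffeomorphism is coherent or every diffeomorphism has a trivial repelling region.
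\end{cor}

\begin{proof}
The bundles depend continuously on $f$. So condition (ii) of Theorem \ref{equiv} is open, and so is the negation of condition (iii).
\end{proof}

If $\Phi_f$ is partially hyperbolic, then $f$ is semiconjugate to an Anosov automorphism of $\TT^2$ \cite{Fr}. The obstruction can then be located in a single fiber.

\begin{cor}
If $\Phi_f$ is partially hyperbolic and $f$ is not dynamically coherent, then the fiber of the semiconjugacy over some periodic point contains a repeller of an iterate of $f$.
\end{cor}

\begin{proof}
Let $U$ be a trivial repelling region, with $\overline U\subset f^k(U)$. The repeller $\bigcap_{n\ge0}f^{-kn}(U)$ lifts to a compact set which is invariant under a lift of $f^k$. Its image in $\RR^2$ is a compact invariant set of a hyperbolic affine map, so it is the fixed point of that map.
\end{proof}

\appendix

\section{Construction of punctured foliations}\label{appPunct}

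We prove Proposition \ref{punctured}. The idea of making a plane field integrable outside small holes is Thurston's \cite{Th2}. To shrink the holes to points while controlling the slope, we use the fact that the pullback of any 1-form by a map of rank at most two is integrable.

\subsection{Local models}

In $\RR^3$ let $e=(1,1,1)/\sqrt3$ and $z(x)=\langle x,e\rangle$. Slopes are measured with respect to $e^\perp\oplus\RR e$. A smooth map $\theta$ from an open subset of $\RR^3$ to $\RR^3$ is \emph{$C$-upright}, where $C\ge2$, if
\[
1+\|D\theta\|\le C\,\partial_e(z\circ\theta).
\]
This condition is convex in $D\theta$, holds for the identity, and is unchanged under conjugation by homotheties. Let $S_a$ be the linear map which fixes $e^\perp$ and multiplies $e$ by $a>0$.

\begin{lemma}\label{upright}
If $\theta$ is $C$-upright, then $S_a\theta S_a^{-1}$ pulls back covectors of slope at most $a/(2C)$ to covectors of slope at most $4Ca$.
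\end{lemma}

\begin{proof}
The pullback by $S_a$ of such a covector is a positive multiple of $\xi=dz+\omega$ with $\|\omega\|\le1/(2C)$. Put $m=\partial_e(z\circ\theta)$. Then $\theta^*\xi(e)\ge m/2$ and $\|\theta^*\xi\|\le2Cm$. Finally, pulling back by $S_a^{-1}$ multiplies slopes by $a$.
\end{proof}

Let $g:\RR\to[-\frac12,\frac12]$ be smooth, odd and non-decreasing, with $g(t)=\frac12$ for $t\ge\frac13$. Let $s:\RR^3\setminus\ZZ^3\to(0,\frac14]$ be smooth and periodic, with $\|\nabla s\|\le1$ and $s\le d(\cdot,\ZZ^3)$, and with $s=d(\cdot,\ZZ^3)$ near $\ZZ^3$. Define $\Psi:\RR^3\setminus\ZZ^3\to\RR^3$ by
\[
\Psi_i(x)=n_i+g(q_i),\qquad q_i=\frac{x_i-n_i}{s(x)},
\]
where $n_i$ is an integer nearest to $x_i$. This map is smooth, commutes with integer translations, and moves points by less than $1$. At each point some $|q_i|$ is at least $1/\sqrt3$. So $\Psi$ takes values in the union $\Pi$ of the planes $\{x_i\in\frac12+\ZZ\}$.

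Where $|q_i|\le\frac13$ we have
\[
\|\nabla q_i\|\le\frac4{3s},\qquad \partial_eq_i\ge\Big(\frac1{\sqrt3}-\frac13\Big)\frac1s.
\]
Hence $\|\nabla\Psi_i\|\le6\,\partial_e\Psi_i$ everywhere, and
\begin{equation}\label{psi}
\|D\Psi\|\le11\,\partial_e(z\circ\Psi).
\end{equation}

\begin{lemma}\label{models}
For some $C$ there are $C$-upright maps as follows.
\begin{enumerate}
\item A map $\theta_1:\RR^3\setminus\ZZ^3\to\RR^3$ of rank at most two, at bounded distance from the identity, which is smooth up to radius zero in polar coordinates about each point of $\ZZ^3$.
\item A diffeomorphism $\theta_0$ from $\RR^3\setminus\{0\}$ onto the complement of a closed cube centered at $0$, equal to the identity outside a bounded set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v_i\in e^\perp$ have $i$-th coordinate $1$, and put
\[
c_i(x)=x+(\psi_i(x_i)-x_i)v_i.
\]
Here $\psi_i:\RR\to\RR$ is smooth, commutes with integer translations, and is locally constant near $\frac12+\ZZ$. The map $c_i$ preserves $z$ and has rank at most two near the planes $\{x_i\in\frac12+\ZZ\}$. Choose $\psi_2$ and then $\psi_3$ sufficiently $C^0$ close to the identity. Then $c=c_1c_2c_3$ has rank at most two on the $a$-neighborhood of $\Pi$, for some $a\in(0,1)$. Take
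\[
\theta_1=c\circ\big((1-a)\Psi+a\,\id\big).
\]
It has rank at most two. It is upright by \eqref{psi}, because $Dc$ is bounded and $c$ preserves $z$. The statement about polar coordinates holds because $\Psi_i(x)=g(x_i/\|x\|)$ near $0$.

(2) Let $\chi$ be a bump function, equal to $1$ near $0$ and supported where $s(x)=\|x\|$. Put $\theta_0(x)=x+a\chi(x)\Psi(x)$ with $a>0$ small. It is upright by \eqref{psi}. Near $0$, the matrix $D\Psi$ is the product of a non-negative diagonal matrix and an orthogonal projection, so its eigenvalues are non-negative. Away from $0$, the map $\theta_0$ is $C^1$ close to the identity. So $\theta_0$ is a local diffeomorphism.

On the support of $\chi$ we have $x_i\Psi_i(x)\ge0$ for all $i$ and $|\Psi_i(x)|=\frac12$ for some $i$. Hence the image of $\theta_0$ misses the cube $Q=[-\frac a2,\frac a2]^3$. Also $\theta_0(x)$ approaches $Q$ as $x\to0$. Thus $\theta_0$ is a proper local diffeomorphism to $\RR^3\setminus Q$. Being the identity near infinity, it is a diffeomorphism.
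\end{proof}

\subsection{Proof of Proposition \ref{punctured}}

By composing a finite atlas with affine maps, we obtain for each $x\in M$ a chart which sends $x$ to $0$, $e^u(x)$ to $e$, and $\Ecs(x)$ isometrically to $e^\perp$. The splitting is uniformly continuous. So, given $C$ and $\eps>0$, Lemma \ref{upright} provides $a,r>0$ and $\eps'\in(0,\eps)$ with the following property.
\begin{equation}\label{chart}
\parbox{0.84\textwidth}{Within the $r$-ball of any of these charts, the conjugate by $S_a$ of a $C$-upright map pulls back covectors of slope less than $\eps'$ to covectors of slope less than $\eps$.}
\end{equation}
In this statement slopes are those of Section \ref{secPunct}. If $r$ is small, the same constants work on all covers of $M$.

\begin{proof}[Reducing the number of punctures]
Apply \eqref{chart} with $\eps=1$ and let $\eps_1=\eps'/2$. A rescaled copy of $S_a\theta_0S_a^{-1}$ defines, for each point $p$, a diffeomorphism from the complement of $p$ onto the complement of a closed set containing the ball $B(p,d)$. Here $d>0$ is uniform. Suppose that a foliation of slope at most $\eps_1$ has a puncture at $p$ and another in $B(p,d)$. Its pullback has slope at most $1$. The punctures of the pullback are $p$ and the preimages of the punctures outside the closed set, so there are fewer of them.
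\end{proof}

\begin{proof}[Existence]
Let $K$ be a compact subset of an open set $V$ contained in the $r$-ball of a chart. Take a cutoff function $\chi$ supported in $S_a^{-1}V$ and equal to $1$ near $S_a^{-1}K$. The map
\[
x\mapsto(1-\chi(x))\,x+\chi(x)\,\theta_1(kx)/k
\]
has derivative $(1-\chi)I+\chi D\theta_1+O(1/k)$, so it is $2C$-upright for large $k$. Its conjugate by $S_a$ is defined off a finite set, is supported in $V$, has rank at most two near $K$, and tends uniformly to the identity as $k\to\infty$.

Put $\kappa_4=1$. For $j=4,3,2,1$, let $\kappa_{j-1}$ be the number $\eps'$ given by \eqref{chart} for $2C$ and $\eps=\kappa_j$. Cover $M$ by compact sets $K_1,\dots,K_4$, each a finite disjoint union of sets much smaller than the four resulting radii. The dual cells of a fine triangulation give such a cover. Using the map above on each piece of $K_j$, we get a map $\rho_j$, defined off a finite subset of $M$, such that:
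\begin{itemize}
\item $\rho_j$ is as $C^0$ close to the identity as we wish;
\item $\rho_j$ has rank at most two near $K_j$;
\item $\rho_j$ pulls back slopes less than $\kappa_{j-1}$ to slopes less than $\kappa_j$.
\end{itemize}
The map $\rho_j$ extends smoothly to the compact manifold obtained by blowing up its singular points into spheres. By Sard's theorem, almost every point has a finite preimage. The estimate \eqref{chart} can be taken with room to spare. So, after composing with a $C^1$-small diffeomorphism, we may assume that any prescribed finite set has a finite preimage.

Start with a smooth 1-form $\beta_0$ of slope less than $\kappa_0$, and put $\beta_j=\rho_j^*\beta_{j-1}$. Inductively, $\beta_j$ is smooth off a finite set and has slope less than $\kappa_j$. Since $\beta_j\wedge d\beta_j=\rho_j^*(\beta_{j-1}\wedge d\beta_{j-1})$, it is integrable near $K_j$. If $\rho_j$ is close enough to the identity, it is also still integrable near $K_1\cup\dots\cup K_{j-1}$. So $\beta_4$ defines a punctured foliation.
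\end{proof}

\section{A non-coherent example}\label{appEx}

We prove Proposition \ref{example}. We create an attracting circle, and then replace it by the attractor which Franks and Williams used in \cite{FW}. Put $\mu=(3+\sqrt5)/2$. On $\RR^2\times\RR/\ZZ$, with coordinates $(y,z,t)$, let
\[
\alpha=dz-(\log\mu)\,z\,dt.
\]
Locally, $\ker\alpha$ is tangent to the level sets of $\mu^{-t}z$.

\subsection{The attractor}

Take a derived-from-Anosov deformation of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ which moves points only along stable lines. After adjusting it near its source, we may assume that it is $v\mapsto\mu v$ near $0$. Let $W$ be its mapping torus and let $\varphi$ be the time-one map of the suspension flow. The flow has a repelling closed orbit $o$, and all other orbits converge to a hyperbolic attractor $\Omega$.

The linear stable foliation suspends to an invariant plane field $E$ on $W$. Over $\Omega$, the action on $TW/E$ is expanding and dominates the action on $E$. Near $o$, use the coordinates $(y,z)=\mu^tv$, with $y$ along the stable direction. Then
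\[
\varphi(y,z,t)=(\mu y,\mu z,t),\qquad E=\ker\alpha.
\]
The manifold $W\setminus o$ is the complement of the figure-eight knot in $S^3$, and the $t$-circles are meridians of the knot \cite{BW}.

\subsection{An attracting circle}

In exponential coordinates near the identity, $\Phi(w,z)=(Dw,\nu z)$. Here $w\in\RR^2$, the matrix $D$ is positive and diagonal, and $\nu>\max(1,\|D\|)$. The planes $\{z=\text{const}\}$ lie in center-stable leaves. Replace $\Phi$ in a small ball by
\[
f_1(w,z)=\big(D^{\,1-\chi(\log\|(w,z)\|)}w,\ \nu z\big),
\]
where $\chi:\RR\to[0,1]$ has very small derivative, equals $1$ near $-\infty$, and vanishes outside the ball. The diffeomorphism $f_1$ preserves the center-stable foliation of $\Phi$. It expands transversally by $\nu$ and has norm less than $\nu$ along the leaves, so it is weakly partially hyperbolic. Near $0$ it is $(w,z)\mapsto(w,\nu z)$.

A $C^1$-small perturbation along the leaves gives a map $f_2$ which equals $(w,z)\mapsto(b(w),\nu z)$ on a small box $Q=D_0\times I$. We take $b$ to be the time-one map of a small radial vector field. Its zeros in the disk $D_0$ are a source at $0$, a hyperbolic attracting circle $c$, and a repelling circle surrounding $c$. Then $Q\subset\inte f_2(Q)$, and the unstable bundle of $f_2$ is vertical in $Q$. We identify $c$ with $c\times\{0\}$.

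Near $c$, change the second component of $f_2$ to $k_w(z)$, where each $k_w$ is an increasing diffeomorphism. For $w$ close to $c$ we take $k_w=k$, where $k(z)=z/\mu$ near $0$ and $k$ has exactly two other fixed points, both with multiplier $\nu$. This modification preserves the unstable bundle of $f_2$.

Let $y$ be the radial distance from $c$, with sign, and let $t$ be the angle. On a small solid torus $P$ around $c$, mapped into its own interior, the new map preserves $\ker\alpha$. In the interior of $P$, change the $y$-component so that $|y|$ is still contracted and the resulting diffeomorphism $g$ satisfies
\[
g(y,z,t)=(y/\mu,z/\mu,t)\quad\text{near }c.
\]
The map $g$ still preserves $\ker\alpha$ on $P$.

Take the unstable bundle of $f_2$ outside $P$ and push it forward by $g$. This gives an invariant line field $L$ on $M\setminus c$. It is vertical on $P\setminus g(P)$, and hence transverse to $\ker\alpha$ on $P\setminus c$.

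Let $R$ be the complement of the basin of $c$. An ergodic measure on $R$ either gives no mass to $Q$, and is then $f_2$-invariant, or sits on a fixed point in $Q$ with vertical multiplier $\nu$. In both cases the exponent along $L$ is positive and exceeds those of $TM/L$. By compactness, $L$ is uniformly expanded over $R$ and dominates $TM/L$ there.

\subsection{Gluing}

Use the dynamics to extend the linearizing coordinates to the basin of $c$ for $g$ and to the basin of $o$ for $\varphi^{-1}$. With $r^2=y^2+z^2$, define
\[
h(y,z,t)=\big(y/r^2,\ z/r^2,\ t-2\log_\mu r\big).
\]
Since $t$ is taken modulo $1$, we have $h\circ g=\varphi\circ h$. Also, $h$ preserves the local first integral $\mu^{-t}z$, and hence $\ker\alpha$. Gluing $M\setminus c$ to $W\setminus o$ by $h$ therefore gives a closed manifold $M'$ and a diffeomorphism $f$ of $M'$.

The circle $c$ is unknotted in $Q$, and the nearby $t$-circles bound disks in $Q\setminus c$. So the complement of a tube around $c$ is the connected sum of $M$ with a solid torus whose meridian is a $t$-circle. Filling the figure-eight knot complement along this curve gives $S^3$. Thus $M'$ is obtained from $M$ by replacing $Q$ with another ball, and we may identify $M'$ with $M$ by the identity outside $Q$. Then $f=\Phi$ outside a ball.

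Every orbit of $f$ outside $R\cup\Omega$ goes from $R$ to $\Omega$. The invariant plane field $E$ is defined on $M'\setminus R$, the invariant line field $L$ is defined on $M'\setminus\Omega$, and they are transverse where both are defined.

Take a compact neighborhood $K$ of $R$, disjoint from $\Omega$, with $f^{-1}(K)\subset\inte K$. Consider the continuous plane fields on $K$ which are transverse to $L$ and agree with $E$ on the closure of $K\setminus f^{-1}(K)$. Pulling back by $f$ on $f^{-1}(K)$ maps this complete affine space to itself. By the domination over $R$, some power of this map is a contraction. Its fixed point is a continuous invariant extension of $E$ over $R$. In the same way, $L$ extends over $\Omega$.

We have obtained a continuous invariant splitting $E\oplus L$. Domination and expansion hold near $R\cup\Omega$, and every orbit spends a bounded time elsewhere. So they hold everywhere for an iterate of $f$, and for $f$ itself in an adapted metric. Thus $f$ is weakly partially hyperbolic, with $\Ecs=E$.

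For small $z_0\ne0$, the circle $t\mapsto(0,z_0,t)$ is transverse to $\ker\alpha$ and lies in a ball. It is a contractible closed transversal. By Theorem \ref{novikov}, no foliation is tangent to $\Ecs$. \qed

\end{document}
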